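\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tp}{\textup{tp}}
\newcommand{\acl}{\textup{acl}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\sg}{\textup{sg}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{How hard is it to tell when elementary bi-embeddability implies isomorphism?}
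\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodrick proved that a countable theory whose elementarily bi-embeddable models are always isomorphic is classifiable and has no nomadic types, and he asked for a characterization of such theories. We strengthen his theorem by showing that no type can have an independent orbit, which was known for weakly minimal theories. We then give a characterization for all countable theories, in terms of labelled models of size at most $2^{\aleph_0}$. It is a $\Pi^2_1$ condition, and this is optimal: the set of countable complete theories with the Schr\"oder-Bernstein property is $\Pi^2_1$-complete.
\end{abstract}

\section{History and summary of results}

Two models are \emph{siblings} if each embeds elementarily into the other. We count siblings up to isomorphism, and a model is one of its own siblings.

\begin{definition}
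A complete theory has the \emph{Schr\"oder-Bernstein property} (\emph{SB~property}) if each of its models has just one sibling.
\end{definition}

Nurmagambetov \cite{nur} proved that for $\omega$-stable theories this amounts to nonmultidimensionality. Goodrick \cite{G} posed the problem of characterizing the property in general, and found a necessary condition. Call a nonalgebraic $p\in S(M)$ \emph{nomadic} if, for some $f\in\Aut(M)$, the types $f^n(p)$ are pairwise orthogonal.

\begin{thm}[Goodrick]\label{goodrick}
A countable theory with the SB~property is superstable, has NOTOP, and has no nomadic types. In particular it is nonmultidimensional and classifiable.
\end{thm}

Goodrick and Laskowski \cite{GL1} solved the problem for countable weakly minimal theories by means of the following notion.

\begin{definition}
Let $A$ be a model or $\acl^{eq}(\emptyset)$. A family of types over $A$ is \emph{free} if every choice of realizations, one for each member, is independent over $A$. A nonalgebraic $p\in S(A)$ has an \emph{independent orbit} if $(f^n(p))_{n<\omega}$ is free for some $f\in\Aut(\C)$ with $f(A)=A$.
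\end{definition}

They showed that such a theory has the SB~property exactly when no minimal type over $\acl^{eq}(\emptyset)$ has an independent orbit, which is a $\Pi^1_1$ condition. In \cite{GL2} they treated $a$-saturated models of superstable theories and expansions by constants, and recorded that the general problem was open. Variants for infinitary and continuous logic are studied in \cite{U} and \cite{BCG}.

Every nomadic type has an independent orbit. So our first result strengthens Theorem~\ref{goodrick}, and it extends the necessity half of the theorem of \cite{GL1} to all countable theories.

\begin{thm}\label{A}
(Corollary~\ref{necessary}) A countable theory with the SB~property is classifiable and has no type with an independent orbit.
\end{thm}

The converse fails. To obtain an equivalence we use \emph{labelled models}, in which uncountable dimensions are replaced by formal ordinal labels (Definition~\ref{labels}). We write $\cc=2^{\aleph_0}$.

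\begin{thm}\label{B}
(Theorem~\ref{char}) A countable theory has the SB~property if and only if it is superstable and nonmultidimensional, has NOTOP, and any two of its labelled models of size at most $\cc$ that embed into each other are back-and-forth equivalent.
\end{thm}

This condition quantifies over sets of reals, and our main result says that it has to. A formula is $\Sigma^2_1$ if it has the form $\exists W\subseteq 2^\omega\,\psi$, where $\psi$ quantifies only over natural numbers and reals. Negations of such formulas are $\Pi^2_1$.

\begin{thm}\label{Cthm}
(Corollary~\ref{upper} and Theorem~\ref{lower}) The set of countable complete theories with the SB~property is $\Pi^2_1$-complete. That is, it is $\Pi^2_1$, and for every $\Sigma^2_1$ formula $\varphi(z)$ there is a computable map $z\mapsto T_z$ from reals to complete theories such that $T_z$ has the SB~property if and only if $\varphi(z)$ fails. Each $T_z$ is classifiable and has no type with an independent orbit.
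\end{thm}

Section~2 compares these results with the conjectures of \cite{G}. Section~3 contains examples, including the construction behind the lower bound. Section~4 proves Theorem~\ref{A}, and Section~5 proves Theorems~\ref{B} and~\ref{Cthm}.

All theories are countable and complete, and $\C$ is a monster model. For stability theory we follow \cite{pillay} and \cite{bible}. We allow countably many sorts. Replacing the sorts by disjoint predicates only adds a structureless set of leftover elements, and does not change the number of siblings.

\section{Some conjectures revisited}

The main conjecture of \cite{G} says that the SB~property is equivalent to classifiability together with the absence of \emph{wandering} types. These are nonalgebraic types over a model with an orbit that is \emph{pairwise} almost orthogonal. Theorem~\ref{A} proves the forward direction with ``pairwise'' replaced by ``jointly,'' and Example~\ref{shear} shows that this change is needed. By Theorem~\ref{Cthm} the SB~property is not projective. So no condition that quantifies only over countable models, their types and their automorphisms can be equivalent to it.

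Goodrick also conjectured that naming constants preserves the SB~property, and that a theory without the property has a model with infinitely many siblings. Example~\ref{two} refutes both statements. We do not treat his conjecture on definable sets.

Our characterization produces counterexamples of size less than $\aleph_{\cc^+}$. We do not know whether this bound can be lowered.

\begin{quest}
If a countable theory fails to have the SB~property, must it have nonisomorphic siblings of size at most $\cc$?
\end{quest}

\section{Examples and counter-examples}

\begin{example}\label{shear}
Here is a theory with the SB~property and a wandering type. Expand $(\Z^2,+)$ by the constant $(1,0)$ and the predicates $\{(a,b):b\equiv i \bmod n\}$. For a model $M$, identify $\varprojlim M/nM$ with $\widehat\Z^2$ so that the constant is $(1,0)$ and the predicates describe the second coordinate. The kernel of $M\to\widehat\Z^2$ is divisible and splits off. So $M$ is determined by the dimension of this kernel and by its image $\overline M$, up to a shear $(\alpha,\beta)\mapsto(\alpha+t\beta,\beta)$. Embeddings act on $\widehat\Z^2$ by shears. A shear $\rho$ satisfies $\rho^{-1}=2-\rho$, so if it maps $\overline M$ into itself, it maps it onto itself. Hence siblings are isomorphic.

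Now let $M=\Z^2$ and $f(a,b)=(a+b,b)$. Fix $\beta\in\widehat\Z\setminus\Z$, and let $p\in S(M)$ be the type of an element with image $(0,\beta)$. Over $M$ the structure is just the weakly minimal group. So realizations $u,u'$ of $f^i(p),f^j(p)$ are dependent only if $mu+nu'\in M$ for some $(m,n)\ne(0,0)$. This forces $m+n=0=mi+nj$, and hence $i=j$.
\end{example}

The remaining examples come from one construction. It uses the familiar device of hiding invariants in a profinite quotient (compare \cite[Example~2.3]{BHHL}). A model assigns a colour $c(x,a)$ to each element $a$ relative to a base point $x$. Moving the base point can change the colours of finitely many elements, subject to a parity constraint.

Let $V=\Ft^\omega$, let $V_0$ be the subspace of finitely supported vectors, and let $v=(1,1,\ldots)$. Fix a complete theory $R$ with a two-element sort $D$. An automorphism is \emph{odd} if it swaps the elements of $D$. Fix also a countable set $\Gamma$ of partial types $\gamma(\bar y)=\{\gamma_n(\bar y):n<\omega\}$ of $R$.

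\begin{definition}
The models of $T=T(R,\Gamma)$ consist of the following.
\begin{enumerate}
\item A model $A$ of $R$, an infinite set $Z$, and a nonempty set $X$. The group of finite subsets of $Z$, under symmetric difference, acts freely on $X$ by $x\mapsto x+F$; the language names the action of singletons. There is a map $\sg:X\to D$ with $\sg(x+\{a\})\ne\sg(x)$. We call $(A,Z,X)$ the \emph{frame}.
\item Vector spaces $E,H$ over $\Ft$, a linear surjection $\partial:E\to H$, and linear maps $\lambda_n:E\to\Ft$, named by predicates. Write $\lambda=(\lambda_n)_n:E\to V$.
\item \emph{Generators} $h(x,a)\in H$ and $e(x,x',a),e_\gamma(\bar r)\in E$, for $x,x'\in X$, $a\in Z$, $\gamma\in\Gamma$ and $\bar r\in A$. In each space, the generators form a linearly independent family.
\item $\partial e(x,x',a)=h(x,a)+h(x',a)$ and $\partial e_\gamma(\bar r)=0$.
\item $\lambda_n(e(x,x',a))=1$ if and only if $x'=x+F$ for some $F\ni a$ with $|F|\le n+1$. Also $\lambda_n(e_\gamma(\bar r))=1$ if and only if $\gamma_0(\bar r),\ldots,\gamma_n(\bar r)$ all hold.
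\end{enumerate}
\end{definition}

These conditions are first-order. In a given model, let $E_0,H_0$ be the spans of the generators, and put
\[U=\lambda(\ker\partial),\qquad K=\ker\partial\cap\ker\lambda.\]
Then $\lambda$ induces a linear map $c:H\to V/U$, and we write $c(x,a)$ for $c(h(x,a))$. For subspaces $E_1\le E$ and $H_1\le H$ put
\[d(E_1)=\dim K/(K\cap E_1),\qquad d'(H_1)=\dim \ker c/(\ker c\cap H_1).\]
The \emph{linear invariants} of the model are $U$, $c(H)$, $d(E_0)$ and $d'(H_0)$.

\begin{lem}\label{colours}
We have $V_0\subseteq U$. The colour $c(x+F,a)$ is $c(x,a)+v$ if $a\in F$, and is $c(x,a)$ otherwise. If $X$ has more than one orbit, or $A$ realizes a type in $\Gamma$, then $v\in U$. If $v\in U$, then $c(x,a)$ does not depend on $x$.
\end{lem}

\begin{proof}
For any $x'$, the vector
\[e(x,x+\{a\},a)+e(x+\{a\},x',a)+e(x,x',a)\]
lies in $\ker\partial$. If $x'=x+F$ with $a\in F$ and $|F|=k+1$, its image under $\lambda$ consists of $k$ ones followed by zeros. These images span $V_0$. If $x'$ is in another orbit, the image is $v$. If $\bar r$ realizes $\gamma$, then $\lambda(e_\gamma(\bar r))=v$. The rest follows from $c(x,a)+c(x',a)=\lambda(e(x,x',a))+U$.
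\end{proof}

\begin{lem}\label{extend}
Let $M,N\models T$ have the same $U$ and the same $c(H)$. Let $E_1\le E^M$ and $H_1\le H^M$ satisfy $\partial E_1\subseteq H_1$. Let $\alpha:E_1\to E_1'\le E^N$ and $\beta:H_1\to H_1'\le H^N$ be isomorphisms with $\partial\alpha=\beta\partial$, $\lambda\alpha=\lambda$ and $c\beta=c$. If $d(E_1)=d(E_1')$ and $d'(H_1)=d'(H_1')$, then $\alpha$ and $\beta$ extend to isomorphisms $E^M\to E^N$ and $H^M\to H^N$ satisfying the same equations.

In particular, if $M$ and $N$ have the same linear invariants, then any isomorphism of their frames that preserves the colours $c(x,a)$ extends to an isomorphism $M\to N$.
\end{lem}

\begin{proof}
Suppose linear maps $\mu,\mu'$ have the same image, and $\iota:W\to W'$ is an isomorphism between subspaces of their domains with $\mu'\iota=\mu$. Suppose also that $\ker\mu/(\ker\mu\cap W)$ and $\ker\mu'/(\ker\mu'\cap W')$ have the same dimension. Then $\iota$ extends to an isomorphism of the domains with $\mu'\iota=\mu$. Indeed, first match complements inside the kernels, and then match lifts of a basis of a complement of $\mu(W)$ in the image.

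Apply this to the two maps $c$ in order to extend $\beta$. Then apply it to $(\beta\partial,\lambda)$ on $E^M$ and $(\partial,\lambda)$ on $E^N$. These have kernels $K^M$ and $K^N$, and both have image $\{(\eta,t)\in H^N\times V:t\in c(\eta)\}$. For the last statement, take $E_1=E_0$ and $H_1=H_0$.
\end{proof}

\begin{example}\label{models}
Fix $A\models R$, and write $D=\{+,-\}$. For $i=0,1,2$ we define a model $M_i$ of $T$. Let $Z=\omega\cup\{b_1,\ldots,b_i\}$. Let $X$ be the set of finite subsets of $Z$, with sign $+$ on those of even size. Let $H=H_0$. Let $E$ have as a basis the generators together with new vectors $w_a$ for $a\in Z$. Put $\partial w_a=h(\emptyset,a)$, and put $\lambda(w_a)=0$ for $a\in\omega$ and $\lambda(w_a)=v$ otherwise.

The coefficient of $w_a$ in $w\in E$ is the sum over $x$ of the coefficients of $h(x,a)$ in $\partial w$. So $\ker\partial\subseteq E_0$, and $d(E_0)=d'(H_0)=0$.

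Suppose that $A$ omits every type in $\Gamma$. Define a linear map $H\to V/V_0$ by sending $h(F,a)$ to $\lambda(w_a)+v$ if $a\in F$, and to $\lambda(w_a)$ otherwise. Its composite with $\partial$ agrees with $\lambda$ modulo $V_0$ on every basis vector. Hence $U=V_0$, this map is $c$, and $c(H)=\{0,v\}$.
\end{example}

Call a substructure $M\subseteq N$, with both models of $T$, \emph{closed} if $A^M\prec A^N$, distinct orbits of $X^M$ lie in distinct orbits of $X^N$, $E_0^N\cap E^M=E_0^M$, and $H_0^N\cap H^M=H_0^M$.

\begin{lem}\label{complete}
$T$ is complete, and $M\prec N$ if and only if $M$ is closed in $N$.
\end{lem}

\begin{proof}
Lying in the same orbit, lying in $E_0$ and lying in $H_0$ are countable disjunctions of formulas. So elementary substructures are closed.

Conversely, let $M$ be closed in $N$. Take special models $M^*\succ M$ and $N^*\succ N$ (see \cite[\S5.1]{CK}) of a strong limit cardinality $\kappa$ whose cofinality exceeds $|N|$. Then $M$ is closed in both, and it suffices to show that they are isomorphic over $M$.

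In both models $U=V$, by saturation and Lemma~\ref{colours}, so $c=0$. Both have $|Z|=\kappa$. Both have $\kappa$ orbits, because finitely many sets of the form $\{x+F:|F|\le k\}$ never cover $X$. Their $R$-parts are isomorphic over $A^M$, by the uniqueness of special models. Every orbit has points of both signs, so we obtain an isomorphism of frames fixing the frame of $M$. By closedness, this isomorphism and the identity on $M$ together induce isomorphisms $\alpha$ on $E_1=E_0+E^M$ and $\beta$ on $H_1=H_0+H^M$.

The generators $e(x,x,a)$ lie in $K$. Given $k$ and finitely many vectors $w_l$, let $w$ be a sum of sufficiently many of these generators. Then no $w+w_l$ is a sum of at most $k$ generators. By saturation it follows that $d(E_1)=\kappa$ on both sides. Likewise $d'(H_1)=\kappa$, so Lemma~\ref{extend} applies.

The same argument with $M$ left out shows that any two models of $T$ have isomorphic elementary extensions.
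\end{proof}

\begin{prop}\label{machine}
Suppose $R$ has the SB~property. Then every model of $T(R,\Gamma)$ has at most two siblings. Moreover $T(R,\Gamma)$ has the SB~property if and only if every model of $R$ omitting all types in $\Gamma$ has an odd automorphism.
\end{prop}

\begin{proof}
Let $f:M\to N$ and $g:N\to M$ be elementary embeddings. They preserve $\lambda$, so $M$ and $N$ have the same $U$, and then $f$ and $g$ preserve $c$. By Lemma~\ref{complete} they cannot decrease $d(E_0)$, $d'(H_0)$ or the number of orbits. So $M$ and $N$ have the same linear invariants and the same number of orbits. Also $A^M\cong A^N$. For $t\in V/U$ put $Z(x,t)=\{a:c(x,a)=t\}$.

If $v\in U$, then $Z(x,t)$ does not depend on $x$, and it has the same size in $M$ and $N$. So there is a colour-preserving isomorphism of frames, and $M\cong N$.

Suppose $v\notin U$. Then each model has one orbit, and $A^M$ omits $\Gamma$. Fix $x\in X^M$. We claim that some $y\in X^N$ satisfies $|Z(x,t)|=|Z(y,t)|$ for all $t$. Put $y_0=f(x)$, $m_t=|Z(x,t)|$ and $n_t=|Z(y_0,t)|$, and write $g(y_0)=x+F$. Then
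\[m_t\le n_t\le|Z(x+F,t)|.\]
By Lemma~\ref{colours}, $Z(x+F,t)$ differs finitely from $Z(x,t)$, and equals it for all but finitely many $t$. The union $Z(x,t)\cup Z(x,t+v)$ does not depend on $x$, so $m_t+m_{t+v}=n_t+n_{t+v}$. Thus $m_t<n_t$ for only finitely many $t$. For each such $t$ both numbers are finite, and $m_{t+v}=n_{t+v}$ is infinite. Let $F'$ consist of $n_t-m_t$ elements of $Z(y_0,t)$ for each such $t$. Then $y=y_0+F'$ proves the claim.

Choose a bijection $\theta:Z^M\to Z^N$ carrying each $Z(x,t)$ to $Z(y,t)$, and an isomorphism $\iota:A^M\to A^N$. If $\iota(\sg\,x)=\sg\,y$, then $x+F\mapsto y+\theta F$ completes a colour-preserving isomorphism of frames, and $M\cong N$. This can always be arranged if $A^M$ has an odd automorphism. In any case, two siblings of $M$ for which the signs fail to match are isomorphic to each other, by the same argument. So $M$ has at most two siblings.

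Finally, suppose that $A$ omits $\Gamma$ and has no odd automorphism. The models of Example~\ref{models} satisfy $M_0\prec M_1\prec M_2$, by Lemma~\ref{complete}. In $M_i$ there is exactly one point $x$ with $c(x,a)=0$ for all $a$, namely $\{b_1,\ldots,b_i\}$. Its sign is $+$ for $i=0,2$ and $-$ for $i=1$. So $M_2\cong M_0$ by Lemma~\ref{extend}, while an isomorphism $M_0\to M_1$ would restrict to an odd automorphism of $A$.
\end{proof}

\begin{example}\label{two}
Let $R$ be the theory of a two-element set, and let $\Gamma=\emptyset$. Then $T(R,\Gamma)$ has the SB~property. After naming one element of $D$ there are no odd automorphisms. The expanded theory therefore fails to have the SB~property, and yet none of its models has more than two siblings.
\end{example}

\section{The SB~property and independent orbits}

In this section and in Section~5.1 we work in $T^{eq}$. We use the following standard facts; see \cite[Chapters 1 and 8]{pillay} and \cite[Chapters IV and V]{bible}.

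\begin{fact}\label{dom}
Let $T$ be countable and superstable, and let $M$ be a model.
\begin{enumerate}
\item If $M$ is countable, then for every $a$ there is a countable model containing $Ma$ and dominated by $a$ over $M$.
\item A set that is atomic over $MB$ is dominated by $B$ over $M$.
\item Suppose the sets $B_i$ are independent over $M$, and $B_i$ dominates $C_i$ over $M$. Then the $C_i$ are independent over $M$, and $\bigcup B_i$ dominates $\bigcup C_i$ over $M$.
\item Every proper elementary extension of $M$ realizes a regular type over $M$. Nonorthogonal regular types are nonorthogonal to the same types.
\end{enumerate}
\end{fact}

A countable theory is \emph{classifiable} if it is superstable with NDOP and NOTOP. In that case there is a constructible model over $ML$ whenever the models $M,L$ are independent over a common submodel \cite[Chapter XII]{bible}. Recall that constructible models are prime and atomic.

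\begin{lem}\label{sums}
Let $T$ be classifiable. Let $(M^i)_{i\le\theta}$ be a continuous chain of models. Suppose each $M^{i+1}$ is constructible over $M^iL_i$, where $L_i$ is a model with $L_i\ind_{A_i}M^i$ for some common submodel $A_i$ of $L_i$ and $M^0$. Then $M^\theta$ is constructible over $M^i\cup\bigcup_{j\ge i}L_j$ for every $i$. In particular, there is a constructible model over any family of models that is independent over a common submodel.
\end{lem}

\begin{proof}
An isolated type over $C\supseteq M^j$ stays isolated over $CC'$ whenever $C'\ind_{M^j}C$, because $\tp(C'/C)$ is finitely satisfiable in $M^j$. So the construction of $M^{j+1}$ is also a construction over $M^j\cup\bigcup_{l\ge j}L_l$. Now concatenate these constructions.
\end{proof}

By stationarity and compactness, freeness has a finitary description. A family of types over $A$ is free if and only if the following holds for any distinct members $p_1,\ldots,p_r$ and any formula $\chi(x_1,\ldots,x_r)$ over $A$: there are $\varphi_i\in p_i$ such that $\bigwedge\varphi_i(x_i)$ decides $\chi$. This allows a fusion argument.

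\begin{lem}\label{fusion}
Let $A$ be a countable model or $\acl^{eq}(\emptyset)$, let $f(A)=A$, and let $\mathcal F$ be a nonempty set of formulas $\varphi(x)$ over $A$. Suppose that for all $\varphi_1,\ldots,\varphi_k\in\mathcal F$, not necessarily distinct, and all $m$, there are nonalgebraic $q_i\in S(A)$ with $\varphi_i\in q_i\subseteq\mathcal F$ such that $(f^j(q_i):i\le k,\ j\le m)$ is free. Then there are nonalgebraic $q_\eta\in S(A)$ such that $(f^j(q_\eta):\eta\in2^\omega,\ j<\omega)$ is free.
\end{lem}

\begin{proof}
List the formulas over $A$ in finitely many copies of $x$ as $\chi_0,\chi_1,\ldots$. We choose $\varphi_t\in\mathcal F$ for $t\in2^{<\omega}$. Given those of level $m$, choose types $q_t\ni\varphi_{t\res m}$ for $t\in2^{m+1}$ as in the hypothesis. Then choose $\varphi_t\in q_t$ implying $\varphi_{t\res m}$, and so strong that $\bigwedge_i f^{j_i}(\varphi_{t_i})(x_i)$ decides $\chi_l$ whenever $l\le m$ and the $(t_i,j_i)$ are distinct pairs in $2^{m+1}\times\{0,\ldots,m\}$, one for each variable of $\chi_l$. The formulas $\varphi_{\eta\res m}$ generate a complete nonalgebraic type $q_\eta$, and the resulting family is free.
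\end{proof}

In \cite{GL1} the next theorem is proved for weakly minimal theories, with infinitely many siblings, by passing to a definable group and diagonalizing. Here domination replaces the group. A counting argument, similar to the use of diverse families of leaves in \cite{HHL}, replaces the diagonalization.

\begin{thm}\label{many}
Let $T$ be countable and classifiable, with no nomadic types. If some type has an independent orbit, then $T$ has a model of size $\cc$ with $2^\cc$ siblings.
\end{thm}

\begin{proof}
Let $p\in S(A)$ and $f$ be witnesses. We first find a countable model $M=f(M)$ and $\cc$ nonalgebraic types $q_\eta\in S(M)$ such that $(f^j(q_\eta))_{\eta,j}$ is free.

\emph{Case 1: $A$ is a model $M$.} By the finitary description of freeness, we may shrink $M$ to a countable $f$-invariant submodel. Choose $a\models p$, and a countable model $L\supseteq Ma$ dominated by $a$ over $M$. By Fact~\ref{dom}(3), the type over $M$ of any element of $L\setminus M$ also has an independent orbit. So by Fact~\ref{dom}(4) we may assume that $p$ is regular, choosing $a$ and $L$ afresh. Since $p$ is not nomadic, we may replace $f$ by a power and assume that every $f^n(p)$ is nonorthogonal to $p$. Let $\mathcal F$ consist of the formulas $\varphi(x)$ lying in some type over $M$ that is nonorthogonal to $p$.

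Let $\varphi\in\mathcal F$ and $L_n=f^n(L)$. We claim that $\varphi(L_n)\ne\varphi(M)$. Suppose not, and take any $B\supseteq M$ with $B\ind_M L_n$ and any $b\models\varphi$. Consider a formula $\psi(x,y)\in\tp(b\bar b/L_n)$, where $\bar b\in B$. The formula $\exists x(\varphi(x)\wedge\psi(x,y))$ is satisfied by some $y\in M$, and a witness $x$ can be found in $\varphi(L_n)\subseteq M$. So $\tp(bB/L_n)$ is finitely satisfiable in $M$, and $b\ind_B L_n$. Thus $f^n(p)$ is orthogonal to every type containing $\varphi$, contrary to Fact~\ref{dom}(4).

Any $b\in\varphi(L_n)\setminus M$ is dominated by $f^n(a)$ over $M$, and therefore forks with it. So $\tp(b/M)\subseteq\mathcal F$. Given $\varphi_1,\ldots,\varphi_k\in\mathcal F$ and $m$, let $q_i$ be the type of an element of $\varphi_i(L_{i(m+1)})\setminus M$. Every realization of $f^j(q_i)$ is dominated by a realization of $f^{i(m+1)+j}(p)$, and these exponents are distinct for $j\le m$. By Fact~\ref{dom}(3), Lemma~\ref{fusion} applies.

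\emph{Case 2: $A=\acl^{eq}(\emptyset)$.} Let $\mathcal F=\bigcup_n f^n(p)$. Each formula over $A$ is fixed, up to equivalence, by a power of $f$. So each member of $\mathcal F$ lies in $f^n(p)$ for arbitrarily large $n$. Hence Lemma~\ref{fusion} applies, with $q_i=f^{n_i}(p)$ for widely spaced $n_i$.

Fix a countable model $M=f(M)$. Take a maximal collection of disjoint finite sets $u\subseteq2^\omega$ for which the nonforking extensions to $M$ of the types $f^j(q_\eta)$, $\eta\in u$, are not free. For each $u$ choose realizations $\bar a_u$ witnessing this. All these realizations together are independent over $A$, so each $\bar a_u$ forks with $M$ over $A$. As $M$ is countable, there are only countably many $u$. Discard their elements, and extend the remaining $q_\eta$ to $M$ without forking.

\emph{The models.} Choose $a_\eta\models q_\eta$, and countable models $L_\eta\supseteq Ma_\eta$ dominated by $a_\eta$ over $M$. The models $f^n(L_\eta)$ are independent over $M$. For a set $S$ of indices, let $N_S$ be constructible over
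\[B_S=\bigcup\{f^n(L_\eta):n\ge1\text{ or }\eta\in S\}.\]
Since $f(B_S)\subseteq B_{S'}$ for all $S,S'$, the models $N_S$ are siblings. They have size $\cc$. Each $N_S$ is dominated over $M$ by the elements $f^n(a_\eta)$ with $n\ge1$ or $\eta\in S$. By freeness, $N_S$ therefore realizes $q_\eta$ if and only if $\eta\in S$.

It follows that if $h:N_S\to N$ is an isomorphism onto a fixed model $N$, then $h\res M$ determines $S$. There are at most $\cc$ maps $M\to N$. So each isomorphism class contains $N_S$ for at most $\cc$ sets $S$, and there are $2^\cc$ classes.
\end{proof}

Together with Theorem~\ref{goodrick} this gives:

\begin{cor}\label{necessary}
A countable theory with the SB~property is classifiable and has no type with an independent orbit.
\end{cor}

\section{The SB~property in the general case}

\subsection{A characterization}

Until Theorem~\ref{char}, $T$ is countable, classifiable and nonmultidimensional. The last condition says that every nonalgebraic stationary type is nonorthogonal to $\emptyset$.

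A \emph{base} of $M$ is a countable $A\prec M$ that is an $na$-substructure. This means that whenever $\varphi$ is a formula over $A$ with $\varphi(M)\ne\varphi(A)$, and $F\subseteq A$ is finite, we have $\varphi(A)\not\subseteq\acl(F)$. Every countable subset of $M$ lies in a base.

\begin{fact}[Shelah and Buechler \cite{ShB}; see also {\cite[\S8.3]{pillay}}]\label{na}
Let $A$ be a base of $M$.
\begin{enumerate}
\item For $b\in M$ there is a countable $L\prec M$ containing $Ab$ and dominated by $b$ over $A$.
\item Suppose $A\prec N\prec M$, and $M$ realizes a regular type over $N$ that is nonorthogonal to $A$. Then some $b\in M$ realizes a regular type over $A$ and satisfies $b\ind_A N$.
\end{enumerate}
\end{fact}

A \emph{leaf} over $A$ is a countable model $L\succ A$ that is dominated over $A$ by an element of $L$ whose type over $A$ is regular.

\begin{lem}\label{decomp}
Let $A$ be a base of $M$. Let $\mathcal B$ be an $A$-independent family of models between $A$ and $M$, such that no leaf in $M$ is independent from $\bigcup\mathcal B$ over $A$. Then $M$ is prime and minimal over $A\cup\bigcup\mathcal B$. Hence an elementary bijection between two such sets extends to an isomorphism of the ambient models.
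\end{lem}

\begin{proof}
A prime model exists by Lemma~\ref{sums}, so it suffices to prove minimality. Suppose a proper submodel $N\prec M$ contains $A\cup\bigcup\mathcal B$. Then Facts~\ref{dom}(4) and~\ref{na} give a leaf in $M$ that is independent from $N$ over $A$, a contradiction.
\end{proof}

An \emph{extension} for $M$ is a pair $(A,L)$ of countable models with $A\prec M$, $A\prec L$ and $A\ne L$, taken up to isomorphism over $A$. Choose a maximal $A$-independent family of copies of $L$ over $A$ inside $M$. Let $\dim_M(A,L)$ be its cardinality if that is uncountable, and $0$ otherwise. The choice of family does not matter, by local character: an $A$-independent family of more than $|B|+\aleph_0$ countable sets has a member independent from $B$ over $A$.

\begin{definition}\label{labels}
A \emph{labelling} of $M$ is a map $\delta$ from its extensions to the ordinals with the following properties.
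\begin{itemize}
\item[(L1)] $\delta(A,L)>0$ if and only if $\dim_M(A,L)>0$.
\item[(L2)] Let $B\prec M$ be countable. Let $(A,L)$ and $(A_j,L_j)$, for $j$ in a nonempty countable set, be extensions with $A,A_j\subseteq B$, $L\ind_A B$ and $L_j\ind_{A_j}B$. If the $L_j$ are independent over $B$, and $L$ is atomic over $B\cup\bigcup_jL_j$, then $\delta(A,L)\ge\min_j\delta(A_j,L_j)$.
\end{itemize}
An \emph{embedding} of labelled models is an elementary embedding that does not decrease labels. A \emph{partial isomorphism} is an isomorphism between countable elementary submodels that preserves the labels of all extensions $(A,L)$ with $A$ contained in its domain. Two labelled models are \emph{back-and-forth equivalent} if there is a nonempty family of partial isomorphisms in which every member can be extended, within the family, to include any given countable set in its domain or in its range.
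\end{definition}

\begin{lem}\label{true}
$\dim_M$ is a labelling, and elementary embeddings do not decrease it.
\end{lem}

\begin{proof}
Only (L2) needs proof. Suppose $\mu=\min_j\dim_M(A_j,L_j)$ is uncountable. By local character we can recursively choose $\mu$ copies of the family $(L_j)_j$ over $B$ inside $M$, independent over $B$. A countable atomic set is constructible, so each of these copies extends to a copy of $L$ in $M$. By Fact~\ref{dom}(2) and~(3), the resulting copies of $L$ are independent over $B$. As $L\ind_A B$, they are independent over $A$.
\end{proof}

By Shelah's structure theory, a model of a classifiable theory is determined by its theory in $L_{\infty,\omega_1}$ with dimension quantifiers (see \cite{BH}). We need a version that mentions only the dimensions $\dim_M$, and no relative ones.

\begin{prop}\label{classify}
If $(M,\dim_M)$ and $(N,\dim_N)$ are back-and-forth equivalent, then $M\cong N$.
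\end{prop}

\begin{proof}
Fix a base $A$ of $M$, and identify it with its image under a member of the back-and-forth family. Then $M$ and $N$ are $L_{\infty,\omega_1}$-equivalent over $A$. In particular $A$ is a base of $N$.

The $A$-independent families of leaves in $M$ are the independent sets of a finitary matroid. Indeed, leaves are independent exactly when their regular elements are, and the augmentation axiom follows from the additivity of weight. The \emph{class} of a leaf is its isomorphism type over $A$. Well-order the classes. Let $m_\tau(M)$ be the rank of the set of leaves of class $\tau$, after contracting all leaves of smaller class. Choosing leaves in order of class gives a basis with $m_\tau(M)$ leaves of each class $\tau$. By Lemma~\ref{decomp}, it suffices to prove that $m_\tau(M)=m_\tau(N)$ for all $\tau$.

The statements ``$m_\tau\ge n$'' and ``$m_\tau\le\aleph_0$'' quantify only over countable families of leaves. They are therefore expressible in $L_{\infty,\omega_1}$ over $A$. So we may assume that both numbers are uncountable.

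Let $I$ be a maximal independent set of leaves of class $\tau$ in $M$. It spans all leaves of that class, so some infinite subset of $I$ stays independent in the contraction. Extend $I$ to a basis. By Lemma~\ref{decomp}, every permutation of $I$ is induced by an automorphism of $M$ over $A$, and such automorphisms preserve classes. Hence every finite subset of $I$ is independent in the contraction. So $m_\tau(M)=|I|=\dim_M(A,L)$, where $L$ has class $\tau$. The same holds in $N$, and the two dimensions agree.
\end{proof}

The next step turns formal labels into true dimensions.

\begin{prop}\label{stretch}
Suppose that $(M,\delta)$ and $(N,\delta')$ are labelled models of size at most $\cc$ that embed into each other and are not back-and-forth equivalent. Then $T$ has nonisomorphic siblings of size less than $\aleph_{\cc^+}$.
\end{prop}

\begin{proof}
There are at most $\cc$ extensions. So after an order-preserving change fixing $0$, we may assume that all labels are less than $\cc^+$. Put $\kappa_\alpha=\cc^{+\alpha}$. Build $M^+\succ M$ as in Lemma~\ref{sums}, adding $\kappa_{\delta(A,L)}$ copies of each extension $(A,L)$ with positive label, in nondecreasing order of label. Call these copies the \emph{summands}. Build $N^+$ from $N$ in the same way. Both models have size less than $\aleph_{\cc^+}$.

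Let $f:M\to N$ be an embedding of labelled models. We can assign to the summands of $M^+$ distinct summands of $N^+$ that are copies of their $f$-images. The resulting map is elementary, by independence and stationarity. It extends to $M^+$ by primality. By symmetry, $M^+$ and $N^+$ are siblings.

\begin{claim}\label{move}
For countable $C_0\subseteq M$ and $C\subseteq M^+$, some automorphism of $M^+$ fixes $C_0$ pointwise and sends $C$ into $M$.
\end{claim}

\begin{proof}
We may assume $C\not\subseteq M$. By a L\"owenheim--Skolem argument, choose a countable $L\prec M^+$ containing $C_0C$ such that $A=L\cap M$ is a base of $M$ and $L\ind_A M$. Then $L$ is atomic over a countable submodel of $M$ together with countably many summands. By (L2) and (L1), $M$ contains a copy $L'$ of $L$ over $A$.

This shows that every countable subset of $M^+$ embeds into $M$ over every countable subset of $M$. Therefore $A$ is also a base of $M^+$. Since $L\ind_A L'$, we can add leaves to $\{L,L'\}$ to get a family as in Lemma~\ref{decomp}. Interchanging $L$ and $L'$ gives the automorphism.
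\end{proof}

\begin{claim}\label{dims}
Let $(A,L)$ be an extension for $M$ with label $\alpha$. Then $\dim_{M^+}(A,L)\le\kappa_\alpha$, with equality if $\alpha>0$.
\end{claim}

\begin{proof}
For $\alpha>0$ the summands give the lower bound. Let $M^i$ be the stage at which exactly the summands with label at most $\alpha$ have been added, so that $|M^i|\le\kappa_\alpha$. If the upper bound fails, then $M^+$ contains a copy $L^*$ of $L$ with $L^*\ind_A M^i$.

By Lemma~\ref{sums}, $L^*$ is atomic over $B\cup\bigcup_jL_j$, where the $(A_j,L_j)$ are countably many summands with labels above $\alpha$, and $B\prec M^i$ is countable and contains $A$ and the $A_j$. At least one summand occurs, since $L^*\not\subseteq M^i$. Use Claim~\ref{move} to send $B$ into $M$ while fixing $A$ and the $A_j$. The image of this configuration violates (L2).
\end{proof}

Both claims also hold for $N$. Suppose that $M^+\cong N^+$. Consider all maps $h\res A$, where $h:M^+\to N^+$ is an isomorphism, $A\prec M$ is countable, and $h(A)\subseteq N$. By Claim~\ref{move} this family is nonempty and has the back-and-forth property. By Claim~\ref{dims} its members preserve labels. This contradicts the hypothesis.
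\end{proof}

\begin{thm}\label{char}
A countable theory $T$ has the SB~property if and only if it is superstable and nonmultidimensional, has NOTOP, and any two labelled models of $T$ of size at most $\cc$ that embed into each other are back-and-forth equivalent.
\end{thm}

\begin{proof}
Nonmultidimensional theories have NDOP. So necessity follows from Theorem~\ref{goodrick} and Proposition~\ref{stretch}.

For sufficiency, suppose $M$ and $N$ are nonisomorphic siblings, and label them by dimension. By Lemma~\ref{true} and Proposition~\ref{classify}, they embed into each other and are not back-and-forth equivalent.

Inequivalence is the same as the existence of a \emph{rank function}. This is an ordinal-valued map $\rho$ on partial isomorphisms such that, for each $e$, there is a countable subset $C$ of $M$ or of $N$ for which every extension of $e$ covering $C$ has rank less than $\rho(e)$. Indeed, discard in stages the partial isomorphisms that cannot be extended to cover some countable set. Either a back-and-forth family remains, or the stage of removal is a rank function. Conversely, a member of least rank in a back-and-forth family would contradict the definition of $\rho$.

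Take an elementary submodel of a large $H(\chi)$ that has size $\cc$, is closed under countable sequences, and contains the two labelled models, the embeddings and $\rho$. Restrict all these objects to it. The definitions of labelling, embedding and rank function quantify only over countable objects, so they hold for the restrictions. This gives labelled models of size at most $\cc$ that violate the last condition.
\end{proof}

\begin{cor}\label{upper}
The SB~property of countable theories is $\Pi^2_1$.
\end{cor}

\begin{proof}
Each of the first three conditions of Theorem~\ref{char} is projective. Their failures are witnessed, respectively, by an infinite forking chain, by a nonalgebraic type over a countable model that is orthogonal to $\emptyset$, and by a countable Ehrenfeucht--Mostowski template (as in \cite[\S4]{G}).

The last condition fails if and only if there are two labelled models of size at most $\cc$, embeddings in both directions, and a rank function. The ordinals involved can be replaced by a well-ordered set of size at most $\cc$. All these objects, with the elementary diagrams of the models, are coded by one set of reals. The requirements on them, including well-foundedness, quantify only over countable objects, which are coded by reals. So the failure is $\Sigma^2_1$.
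\end{proof}

\subsection{The lower bound}

We first put $\Sigma^2_1$ statements into a form that can be expressed by omitting types.

\begin{lem}\label{normal}
Let $\varphi(z)$ be $\Sigma^2_1$. There are closed sets $C_j(z)\subseteq(2^\omega)^4$, for $j<\omega$, whose complements are uniformly computably enumerable in $z$, such that $\varphi(z)$ holds if and only if some $Y:2^\omega\to2^\omega$ satisfies
\[(s,Y(s),s',Y(s'))\notin C_j(z)\quad\text{for all }j,s,s'.\]
\end{lem}

\begin{proof}
Write $\varphi(z)$ as $\exists W\psi$. Here $\psi$ is a sentence of second-order arithmetic with predicates for $z$ and $W$, built with $\neg,\wedge,\exists$, and with equality of reals treated as a defined notion. Regard $s$ as assigning a real $(s)_i$ to each real variable $x_i$. Regard $y$ as coding a truth value $y[\chi]$ and a real $y\langle\chi\rangle$ for every formula $\chi$ without free number variables. The sets $C_j(z)$ consist of the quadruples $(s,y,s',y')$ with one of the following defects. Each defect is closed once its formulas and indices are fixed.
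\begin{enumerate}
\item $y[\psi]$ is false; or $y$ violates a truth table; or $y$ gives the wrong value, under $s$, to an atomic formula not involving $W$.
\item $y[\exists n\chi]$ is true and all $y[\chi(k)]$ are false; or $y[\exists n\chi]$ is false and a given $y[\chi(k)]$ is true.
\item $(s)_i=(s')_l$ and $y[W(x_i)]\ne y'[W(x_l)]$.
\item $s'$ agrees with $s$ except at $i$, $y'[\chi]$ is true, and $y[\exists x_i\chi]$ is false.
\item $s'$ is $s$ with $(s)_i$ replaced by $y\langle\exists x_i\chi\rangle$, $y[\exists x_i\chi]$ is true, and $y'[\chi]$ is false.
\end{enumerate}
Given $W$, let $Y(s)$ record truth values and witnesses under $s$. Conversely, given $Y$, clause~3 defines a set $W$. By induction on $\chi$, the value $Y(s)[\chi]$ is the truth value of $\chi$ under $s$. So $\psi$ holds.
\end{proof}

We now define the theory $R$ to be used in Proposition~\ref{machine}. It has a two-element sort $D_t$ for each $t\in2^{<\omega}$, and $D=D_\emptyset$. On each product $D_t\times D_{t0}\times D_{t1}$ there is a relation in which any two coordinates uniquely determine the third. In any model we can recursively identify each $D_t$ with $\Ft$ so that these relations say $\epsilon=\epsilon_0+\epsilon_1$. We always fix such coordinates. An embedding then acts on the sorts $D_t$ by adding an element of the group
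\[G=\{k:2^{<\omega}\to\Ft\mid k(t)=k(t0)+k(t1)\text{ for all }t\}.\]

There is one more sort $P$. Unary predicates, one for each bit, attach two reals $b(r)$ and $y(r)$ to each $r\in P$, and every finite pattern of bits occurs. Binary relations attach to $r$ an element $\pi_n(r)\in D_{b(r)\res n}$ for each $n$, so that $\pi(r)\in V$ in coordinates. Finally, there are commuting involutions $\sigma_n$ of $P$. The map $\sigma_n$ changes $\pi_n$ and preserves $b$, $y$ and all other $\pi_m$.

\begin{lem}\label{R}
$R$ is complete and has the SB~property.
\end{lem}

\begin{proof}
The \emph{kind} of the orbit of $r$ under the $\sigma_n$ is $(b(r),y(r),\pi(r)+V_0)$. A model is determined by the number $\nu(\xi)$ of orbits of each kind $\xi$. Every finite pattern of $b,y,\pi$ occurs infinitely often. So a special model of large cardinality $\kappa$ has $\kappa$ orbits of each kind, and $R$ is complete.

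An element $k\in G$ acts on kinds by adding $(k(b\res n))_n$ to the last entry. If $A$ and $A'$ embed into each other, then for some $k,k'\in G$ and all $\xi$,
\[\nu_A(\xi)\le\nu_{A'}(k\xi)\le\nu_A((k+k')\xi).\]
Since $G$ has exponent $2$, applying this twice gives equality. So $k$ extends to an isomorphism $A\to A'$.
\end{proof}

\begin{thm}\label{lower}
For every $\Sigma^2_1$ formula $\varphi(z)$ there is a computable map $z\mapsto T_z$ from reals to complete theories such that $T_z$ has the SB~property if and only if $\varphi(z)$ fails. Each $T_z$ is classifiable and has no type with an independent orbit.
\end{thm}

\begin{proof}
For $s\in2^\omega$ put $\hat s=(s(0),0,s(1),0,\ldots)$. The set $Q$ of all such sequences is closed and nowhere dense. Take the sets $C_j(z)$ from Lemma~\ref{normal}. Let $\gamma^j(r,r')$ say that $b(r)=\hat s$ and $b(r')=\hat s'$ for some $s,s'$ with $(s,y(r),s',y(r'))\in C_j(z)$. This is a closed condition, so it is a partial type. Put $\Gamma_z=\{\gamma^j:j<\omega\}$ and $T_z=T(R,\Gamma_z)$. This theory is complete, and its axioms can be enumerated from $z$. So it is computable from $z$, uniformly.

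By Proposition~\ref{machine}, we must show that $\varphi(z)$ holds if and only if some model of $R$ omits $\Gamma_z$ and has no odd automorphism.

Let $A$ be such a model. We claim that every $t\in2^\omega$ is of the form $b(r)$. Suppose $t$ is not, and let $k\in G$ be the characteristic function of the set of initial segments of $t$. Act by $k$ on the two-element sorts. Send $r\in P$ to its image under the product of the finitely many $\sigma_n$ with $b(r)\res n=t\res n$. This is an odd automorphism, a contradiction. So for each $s$ we can choose $r$ with $b(r)=\hat s$ and put $Y(s)=y(r)$. As $A$ omits $\Gamma_z$, the function $Y$ witnesses $\varphi(z)$.

Conversely, let $Y$ be as in Lemma~\ref{normal}. Let $A$ have one orbit of kind $(\hat s,Y(s),V_0)$ for each $s$, one orbit of kind $(b,y,V_0)$ for each $b\notin Q$ and each $y$, and no others. Since $Q$ is nowhere dense, $A\models R$. It omits $\Gamma_z$ by the choice of $Y$. An odd automorphism would act by some $k\in G$ with $k(\emptyset)=1$. By the equations defining $G$, there is then a branch $t$ with $k(t\res n)=1$ for all $n$. The automorphism would send an orbit of kind $(t,y,V_0)$ to one of kind $(t,y,v+V_0)$. But $A$ has an orbit of the first sort and none of the second.

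It remains to check the last sentence. As in the proof of Proposition~\ref{machine}, a model of $T_z$ is determined by its $R$-part, its linear invariants, its number of orbits, and the sign and the cardinals $|Z(x,t)|$ for one point $x$. So $T_z$ has at most $|\alpha+\omega|^\cc$ models of size $\aleph_\alpha$. For $\alpha=2^\cc$ this is less than $2^{\aleph_\alpha}$. An unclassifiable countable theory has $2^\kappa$ models in every uncountable cardinal $\kappa$ (Shelah; see \cite[Theorem~2.1]{HHL}), so $T_z$ is classifiable.

A nomadic type in a superstable theory yields a model with infinitely many siblings \cite[\S5.2]{G}. Models of $T_z$ have at most two, so $T_z$ has no nomadic types. By Theorem~\ref{many}, it has no type with an independent orbit.
\end{proof}

Every projective set is $\Pi^2_1$, and the projective hierarchy does not collapse. So the SB~property is not projective. Theorem~\ref{lower} also shows that every $\Sigma^2_1$ sentence is equivalent, provably in ZFC, to the failure of the SB~property for a single decidable theory. The continuum hypothesis is one such sentence.

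The upper bound limits this dependence on set theory. Woodin proved that, given a proper class of measurable Woodin cardinals, a $\Sigma^2_1$ statement about a real of the ground model that holds in some set forcing extension holds in every set forcing extension satisfying CH (see \cite[\S3.2]{larson}). With Corollary~\ref{upper} this gives:

\begin{cor}
Assume there is a proper class of measurable Woodin cardinals. If a countable theory has the SB~property in one set forcing extension satisfying CH, then it has the SB~property in every set forcing extension.
\end{cor}

\end{document}
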